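\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\aHit}{\widehat{\operatorname{Hit}}}
\newcommand{\aMax}{\widehat{\operatorname{Max}}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{Hitchin representations into $\mathrm{PSp}(4,\R)$ over stable curves: the augmented moduli space}}
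\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Labourie's parametrization of the $\mathrm{PSp}(4,\R)$-Hitchin component across the Deligne--Mumford boundary. The augmented Hitchin moduli space, whose points are representations of the pieces of a surface together with invariant loops having lightlike gaps, is homeomorphic to the space of regular quartic differentials on stable curves. We determine all of its boundary points in terms of holonomy and residues. This is the analogue for $\mathrm{PSp}(4,\R)$ of Loftin's theorem on convex projective structures. For maximal representations into $\SO_0(2,n+1)$, with $n\geq 2$ arbitrary, we show that the quartic differential extends to a continuous and proper map on the corresponding augmented space.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, with mapping class group $\Mod(S)$. The Hitchin component of a split real simple group \cite{hitchin} is a cell of conjugacy classes of representations of $\pi_1S$ that contains Teichm\"uller space. When the group has rank two, Labourie \cite{labourie-cyclic} identified this cell equivariantly with the space of pairs $(X,q)$, where $X$ is a marked Riemann surface and $q$ is a holomorphic differential of degree $3$, $4$ or $6$. The case of $\mathrm{SL}(3,\R)$ goes back to \cite{labourie-flat,loftin-affine}. For the Hitchin component $\Hit(S)$ of $\mathrm{PSp}(4,\R)\cong\SO_0(2,3)$, one obtains a homeomorphism
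\[
H:\Hit(S)/\Mod(S)\to Q_g,
\]
where $Q_g$ is the moduli space of genus $g$ curves with a quartic differential.

The map $H$ is defined more generally on the space $\Max(S)$ of maximal representations into $\SO_0(2,n+1)$. Such a representation preserves a loop $\Lambda$ in the boundary of the pseudo-hyperbolic space $\mathbb{H}^{2,n}$, and a unique maximal surface spanning $\Lambda$ \cite{ctt}. The surface gives the complex structure, and its second fundamental form gives $q$.

The target of $H$ has an evident partial compactification. If $\pi$ is the universal curve over $\overline{\mathcal M}_g$, then $\pi_*\omega_\pi^{\otimes4}$ is a vector bundle, and we write $\overline Q_g$ for the coarse space of its total space. A point of $\overline Q_g$ is a stable curve with a \emph{regular} quartic differential: near each branch of a node we have $q=(R+O(z))(dz/z)^4$, with the same \emph{residue} $R$ on the two branches. The problem is to find the matching enlargement of the source of $H$, in terms of representations, and to decide whether $H$ is still a homeomorphism. Loftin \cite{loftin-neck} solved this problem for $\mathrm{SL}(3,\R)$. Our first result solves it for $\mathrm{PSp}(4,\R)$.

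\begin{introthm}[=Theorems \ref{thm:proper} and \ref{thm:homeo}]\label{intro1}
Fix $g\geq2$ and $n\geq2$.
\begin{enumerate}[(1)]
\item The map $H$ extends to a continuous map $\aMax(S)/\Mod(S)\to\overline Q_g$. It is proper: a sequence whose image converges has a convergent subsequence.
\item For $n=2$, it restricts to a homeomorphism $\aHit(S)/\Mod(S)\to\overline Q_g$.
\end{enumerate}
\end{introthm}

The \emph{augmented spaces} $\aMax(S)$ and $\aHit(S)$ consist of the limits of maximal, respectively Hitchin, representations that have the following form. No complex structure enters their definition.

\begin{defn}
A nodal representation is a multicurve $c\subset S$ together with, for each component $Y$ of $S\setminus c$, the conjugacy class of a pair $(\rho_Y,\Lambda_Y)$ such that:
\begin{enumerate}[(1)]
\item $\rho_Y$ is a representation of $\pi_1Y$ that preserves the loop $\Lambda_Y\subset\partial\mathbb{H}^{2,n}$ and has no finite orbit on it;
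\item each gap of the limit set of $\rho_Y$ in $\Lambda_Y$ consists of at most two lightlike segments.
\end{enumerate}
\end{defn}

Convergence means convergence of the representations and of the loops, after a separate conjugation for each $Y$; see Subsection \ref{sub:aug}. In the Hitchin case we determine exactly which limits occur. Let $\overline{\Hit}(Y)$ be the closure in $\Hom(\pi_1Y,\SO_0(2,3))$ of the set of Hitchin representations with loxodromic boundary holonomy \cite{fg,lm}. Call $R\in\C$ \emph{a residue for} $\gamma\in\SO_0(2,3)$ if the eigenvalues of $\gamma$ are $1$ and the four numbers
\[
e^{\operatorname{Re}\ell},\qquad \ell^4=64\pi^4R.
\]
An element with positive eigenvalues has two complex conjugate residues if it is loxodromic, and a single real residue otherwise.

\begin{introthm}[=Theorem \ref{thm:boundary}]\label{intro2}
\leavevmode
\begin{enumerate}[(1)]
\item Let $Y$ be a punctured surface with $\chi(Y)<0$. Taking holonomy and residues gives a bijection from marked Riemann surfaces of type $Y$ with a quartic differential having poles of order at most $4$, to conjugacy classes in $\overline{\Hit}(Y)$ with a choice of residue for each peripheral holonomy.
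\item A point of $\aHit(S)$ is the same as a multicurve $c$, a conjugacy class in $\overline{\Hit}(Y)$ for each component $Y$ of $S\setminus c$, and, for each curve of $c$, a number that is a residue for the holonomies on both of its sides.
\end{enumerate}
\end{introthm}

Our definitions are modelled on those of Loftin \cite{loftin-ends,loftin-neck}, where the role of $\Lambda_Y$ is played by the boundary of a convex domain. In his setting the relation between representations and surfaces rests on Benz\'ecri's compactness theorem and on the work of Benoist--Hulin \cite{benoist-hulin}. Loftin--Zhang \cite{loftin-zhang} gave coordinates on the resulting space. Tamburelli \cite{tamburelli-regular,tamburelli-fn} developed the anti-de Sitter case $n=1$, where gaps filled by lightlike segments already appear. For $\SO_0(2,3)$, Tamburelli--Wolf \cite{tw} related polynomial quartic differentials on the plane to lightlike polygons. We do not know of an earlier extension of $H$ over $\overline{\mathcal M}_g$ for $n\geq2$.

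Our main tools are the solution of the Plateau problem and the compactness theorem of Labourie--Toulisse--Wolf \cite{ltw}, and the curvature bound of Labourie--Toulisse \cite{lt}. The central step is to recognize a pinched neck from the loop alone. Near a regular pole the peripheral element $\gamma$ has bounded displacement. This forces $\ip{z}{\gamma^kz}=0$ along the corresponding gap, which is therefore lightlike. On the other hand, a limit set never meets the interior of a lightlike segment, so a neck that is not pinched cannot produce such a gap. This replaces an asymptotic analysis of the holonomy, and it treats all residues at once.

\medskip
\noindent\textbf{Open problems.} We do not treat the remaining split group of rank two, $G_2$, for which our argument would need an analogue of the Plateau theorem. It would also be interesting to describe the fibers of the proper map in Theorem \ref{intro1}(1), outside the Hitchin component, by parabolic Higgs bundles.

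\section{Maximal surfaces and nodal representations}

In this section we recall what we need about stable curves and maximal surfaces, prove a local estimate, and define the augmented spaces.

\subsection{Conventions on stable curves}

A multicurve $c\subset S$ is a possibly empty isotopy class of disjoint, essential, pairwise non-isotopic simple closed curves. Its \emph{pieces} are the components of $S\setminus c$. A marked stable curve $X$ with nodes $c$ consists of a marked Riemann surface $X_Y$ of finite type for each piece $Y$. These form the augmented Teichm\"uller space, whose quotient by $\Mod(S)$ is the coarse space of $\overline{\mathcal M}_g$. We use the following standard facts \cite{bers,hk}.

Suppose that $X_k\to X$, with nodes $c_k$ and $c$. Then $c_k\subset c$ for large $k$. For each piece $Y$ of $c$, we can uniformize the component of $X_k$ containing $Y$ by the unit disc $\D$ so that its Fuchsian representation $j_k$ converges on $\pi_1Y$ to one uniformizing $X_Y$. Regular differentials $q_k$ converge to $q$ in the bundle $\pi_*\omega_\pi^{\otimes 4}$ if and only if their lifts to $\D$ converge locally uniformly for every $Y$. This has the following consequence.

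\begin{lemma}\label{lem:norm}
If, for every piece $Y$, the lifts of $q_k$ are uniformly bounded on some nonempty open subset of $\D$, then a subsequence of $q_k$ converges.
\end{lemma}
\begin{proof}
Choose a norm on the bundle near $X$. If $\|q_k\|$ were unbounded, then $q_k/\|q_k\|$ would subconverge to a nonzero differential vanishing on an open subset of every component of $X$.
\end{proof}

\subsection{Loops and maximal surfaces}

Let $V=\R^{2,n+1}$, where $\ip{\cdot}{\cdot}$ has two positive directions. Let $G\subset O(V)$ be the subgroup that preserves the orientation of positive $2$-planes. For $n=2$ we have $G=\SO_0(2,3)\times\{\pm1\}$. Set $\mathbb{H}^{2,n}=\{\ip xx=-1\}$, and let $\partial\mathbb{H}^{2,n}\cong S^1\times S^n$ be the space of isotropic rays. We often represent rays by vectors.

\begin{defn}[Loops]
A loop is the graph $\Lambda\subset\partial\mathbb{H}^{2,n}$ of a $1$-Lipschitz map $S^1\to S^n$ that contains no pair of opposite rays. We give the set $\mathcal L$ of loops the Hausdorff topology.
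\end{defn}

Distinct points $z,z'$ of a loop satisfy $\ip z{z'}\leq0$. Equality holds if and only if the loop contains the \emph{lightlike segment} $[z,z']$ of their positive combinations. If the graph of a $1$-Lipschitz map is not a loop, then it consists of two lightlike arcs joining some $z$ to $-z$. In that case it either is the circle of rays in an isotropic plane, or has exactly two corners.

A \emph{maximal surface} will mean a complete connected spacelike surface $\Sigma\subset\mathbb{H}^{2,n}$ of zero mean curvature. We write $h$ for its metric and $K$ for its curvature.

\begin{example}[Barbot surfaces]\label{ex:barbot}
Let $v_1,\dots,v_4$ be isotropic, with $\ip{v_1}{v_3}=\ip{v_2}{v_4}=-1/4$ and all other products zero. Then
\[
x+iy\longmapsto e^{\sqrt2x}v_1+e^{\sqrt2y}v_2+e^{-\sqrt2x}v_3+e^{-\sqrt2y}v_4
\]
is an isometry from $\C$ onto a maximal surface. Its boundary is the lightlike quadrilateral with vertices $v_1,\dots,v_4$.
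\end{example}

\begin{thm}[\cite{ltw,lt}; see also \cite{sst}]\label{thm:known}
\leavevmode
\begin{enumerate}[(1)]
\item Every maximal surface $\Sigma$ has a loop $\Lambda$ as its boundary in the space of rays, and $\Sigma\cup\Lambda$ is a closed disc. The surface lies in the convex hull of $\Lambda$, and $\ip xz<0$ for $x\in\Sigma$ and $z\in\Lambda$.
\item The boundary map is a homeomorphism from the space of maximal surfaces, with smooth convergence on compact sets, onto $\mathcal L$.
\item The group $G$ acts properly and cocompactly on pointed maximal surfaces.
\item We have $K\leq0$. If $K$ vanishes at a point, then $\Sigma$ is a Barbot surface.
\end{enumerate}
\end{thm}

\subsection{The quartic differential}

Give the normal bundle $N$ of $\Sigma$ the positive metric $(\cdot,\cdot)=-\ip{\cdot}{\cdot}$. Let $e_1,e_2$ be an oriented orthonormal frame with dual $(1,0)$-form $\theta$, and set
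\[
\sigma=\big(\II(e_1,e_1)-i\,\II(e_1,e_2)\big)\theta^2,\qquad q=(\sigma,\sigma),
\]
where $(\cdot,\cdot)$ is extended complex bilinearly. By the Codazzi equation, $\sigma$ and $q$ are holomorphic. The Gauss equation reads $K=-1+|\sigma|^2$. Hence $|q|\leq|\sigma|^2\leq1$ and $K\geq-1$. Using the Schwarz lemma of Ahlfors and Yau, we get
\begin{equation}\label{eq:lower}
h\geq|q|^{1/2},\qquad h\geq h_{\hyp},
\end{equation}
the second inequality whenever $\Sigma$ is conformally a disc. In Example \ref{ex:barbot} we have $q=(dx+i\,dy)^4$.

The next estimate is a case of Simpson's bound for Higgs fields \cite{simpson}. We include a short proof.

\begin{lemma}\label{lem:upper}
For every $C_0$ there is a $C_1$ such that each holomorphic map $F$ from $\D$ to a maximal surface with $|F^*q|\leq C_0|dz|^4$ satisfies $F^*h\leq C_1|dz|^2$ at the origin.
\end{lemma}
\begin{proof}
Otherwise, Brody's rescaling lemma and Theorem \ref{thm:known}(3) give a nonconstant holomorphic map from $\C$ to a maximal surface with $q=0$. If $\sigma=0$, then $K=-1$, which is impossible. If not, set $a=|\sigma|^2$. Since $\sigma$ is isotropic, the Ricci equation and the Bochner formula give $\Delta\log a\geq4K+2a=6a-4$ where $a\neq0$. The pseudometric $a^{1/3}h$ then has curvature at most $-\frac13a^{-1/3}\leq-\frac13$, contradicting Ahlfors' lemma.
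\end{proof}

When $n=2$, an orientation of $N$ splits $N\otimes\C$ into two isotropic line bundles, and we write $\sigma=\alpha+\beta$ accordingly. With $a=|\alpha|^2$ and $b=|\beta|^2$, the Gauss and Ricci equations give
\begin{equation}\label{eq:structure}
K=-1+a+b,\qquad |q|^2=4ab,\qquad \Delta\log a=6a+2b-4,
\end{equation}
the last one where $a\neq 0$.

\subsection{The augmented spaces}\label{sub:aug}

A \emph{pair} on a surface $Y$ is a representation $\rho:\pi_1Y\to G$ together with an invariant loop $\Lambda$. We topologize the set of $G$-conjugacy classes of pairs as a quotient of a subspace of $\Hom(\pi_1Y,G)\times\mathcal L$.

A maximal representation $\pi_1S\to\SO_0(2,n+1)$ has an equivariant limit curve, which depends continuously on the representation \cite{bilw,gw}. This curve lifts to two opposite loops $\pm\Lambda$. After twisting by a unique character with values $\pm1$, the representation preserves $\Lambda$, and acts on it as a Fuchsian group acts on the circle, up to topological conjugacy. We let $\Max(S)$ be the resulting space of classes of pairs. By \cite{ctt}, the action on the maximal surface spanning $\Lambda$ is free and proper, and the quotient is a closed Riemann surface marked by $S$. Together with $q$, this defines $H$.

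For $n=2$ we have $\Hit(S)\subset\Max(S)$, and no twist is needed. The form of Labourie's theorem that we use is the following \cite{labourie-cyclic,ctt}: \emph{for a Hitchin pair, $\alpha$ vanishes nowhere for one orientation of $N$, and every $(X,q)$ with $X$ smooth comes from a Hitchin pair.}

A group of circle homeomorphisms with no finite orbit has a unique minimal closed invariant set. This set is perfect and lies in every orbit closure \cite{ghys}.

\begin{defn}[Polygonal pairs]
If a pair has no finite orbit on $\Lambda$, its limit set $M\subset\Lambda$ is this minimal set, and a gap is the closure of a component of $\Lambda\setminus M$. The pair is polygonal if it has no finite orbit and each gap is a union of at most two lightlike segments.
\end{defn}

Let $\mathcal P(S)$ be the set of tuples consisting of a multicurve $c$ and a class of pairs on each piece of $c$. If $c'\subset c$, a tuple with multicurve $c'$ restricts to one with multicurve $c$: we restrict the representations and keep the loops. A basic neighborhood of a tuple with multicurve $c$ consists of all tuples with $c'\subset c$ whose restrictions lie in given neighborhoods of its pairs. This topology is first countable.

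\begin{defn}[Augmented spaces]
We define $\aMax(S)$, respectively $\aHit(S)$, to be the set of tuples in the closure of $\Max(S)$, respectively $\Hit(S)$, in $\mathcal P(S)$ all of whose pairs are polygonal.
\end{defn}

We also need the counterpart of this notion on the side of Riemann surfaces.

\begin{defn}[Regular pairs and stable tuples]
A pair on $Y$ is regular if $\pi_1Y$ acts freely and properly on its maximal surface $\Sigma$, the quotient is a Riemann surface of finite type marked by $Y$, and $q$ has poles of order at most $4$ on it. A tuple $p\in\mathcal P(S)$ is stable if its pairs are regular and the residues agree on the two sides of each curve of $c$. It then defines a point $H(p)\in\overline Q_g$.
\end{defn}

\section{Limit sets and residues}

Here we show that a regular pair with no finite orbit is polygonal. In the Hitchin case we then read off the residues from the gaps, and prove that a regular pair is determined by its quartic differential.

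\subsection{Limit sets}

\begin{lemma}\label{lem:limit}
Let $(\rho_k,\Lambda_k)$ be maximal pairs on $S$, and let $Y\subset S$ be an essential subsurface with $\chi(Y)<0$. Suppose that $\rho_k$ converges on $\pi_1Y$ to $\rho$. Then every Hausdorff limit $\Lambda$ of the $\Lambda_k$ is a loop on which $\rho$ has no finite orbit.
\end{lemma}
\begin{proof}
The limit is the graph of a $1$-Lipschitz map, and the actions on $\Lambda_k\cong S^1$ converge to the action on $\Lambda$. Let $\gamma,\delta$ be the standard generators of a pair of pants in $Y$. The defect of the translation number,
\[
\tau(\tilde\gamma\tilde\delta)-\tau(\tilde\gamma)-\tau(\tilde\delta),
\]
does not depend on the lifts and is continuous in the action. It equals $\pm1$ for a Fuchsian action, and hence for the action on $\Lambda$. The defect vanishes for an action with an invariant probability measure, so there is no finite orbit. In particular $\Lambda$ cannot have exactly two corners. If $\Lambda$ were the circle of an isotropic plane, the action would descend to the projective line, where translation numbers are doubled. Since a defect always has absolute value at most $1$ \cite{ghys}, this is impossible too.
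\end{proof}

\begin{lemma}\label{lem:dynamics}
Let $\Gamma\subset G$ preserve a loop $\Lambda$ with no finite orbit. Let $M$ be its limit set and $\Sigma$ the maximal surface spanning $\Lambda$.
\begin{enumerate}[(1)]
\item No point of $M$ is interior to a lightlike segment of $\Lambda$. In particular, a point of $\Lambda$ is orthogonal to at most three points of $M$.
\item If $\gamma_j\in\Gamma$ tends to infinity in $G$ and $\gamma_j/\|\gamma_j\|\to P$, then $P$ is a multiple of $\ip{\cdot}{z^-}z^+$ with $z^\pm\in M$. Moreover $\gamma_j\to z^+$ uniformly on compact subsets of $\Sigma$.
\item If $\gamma\in\Gamma$ generates an infinite discrete group, then there are points $\gamma^\pm\in M$ such that $\gamma^k\to\gamma^\pm$ uniformly on compact subsets of $\Sigma$ as $k\to\pm\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The interior points of lightlike segments form an invariant open set, which is not all of $\Lambda$. If it meets $M$, then it contains $M$ by minimality. Finitely many of its components then meet $M$, and their endpoints form a finite invariant set, a contradiction. The points of $\Lambda$ orthogonal to a given point lie on at most two segments ending at that point, which gives the second assertion.

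(2) The images of $P$ and of its adjoint $\lim\gamma_j^{-1}/\|\gamma_j\|$ are totally isotropic, so $P$ has rank at most $2$. Suppose that the rank is $2$. The preimage of a line in the image of $P$ is then a hyperplane $v^\perp$ with $v$ isotropic. It contains no positive plane. Three pairwise non-orthogonal points of $\Lambda$ span a space of signature $(2,1)$, so they cannot all lie in $v^\perp$. By (1), $M$ contains infinitely many pairwise non-orthogonal points. Their images under $P$ therefore give infinitely many rays in one isotropic plane. These rays lie in $M$, being limits of points $\gamma_jz$ with $z\in M$. This contradicts (1).

So $P$ has rank one. Applying $P$ and its adjoint to points of $M$ outside their kernels shows that $z^\pm$ can be chosen in $M$. The last assertion follows because $\ip x{z^-}\neq0$ on $\Sigma$.

(3) By the Jordan decomposition, all limits of $\gamma^k/\|\gamma^k\|$ as $k\to+\infty$ have the same image. Apply (2), and do the same for $\gamma^{-1}$.
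\end{proof}

Suppose that $\Gamma$ acts freely and properly on $\Sigma$. By (3), a lift to $\Sigma$ of an essential simple closed curve is a line whose ends converge to $\gamma^\pm$, where $\gamma$ generates its stabilizer. This line cuts the closed disc $\Sigma\cup\Lambda$ into two parts. Each part meets $\Lambda$ in a closed arc with endpoints $\gamma^\pm$, which may be a point if $\gamma^+=\gamma^-$.

\subsection{The gap at a puncture}

Consider a regular pair with quotient $X$. Near a puncture, write $q=(R+O(z))(dz/z)^4$. Lemma \ref{lem:upper} and \eqref{eq:lower} show that, near that puncture,
\begin{equation}\label{eq:ends}
h\asymp|dz/z|^2\quad\text{if }R\neq0,\qquad\qquad h\asymp h_{\hyp}\quad\text{if }R=0.
\end{equation}
Indeed, $q$ is bounded for the indicated metric in each case.

\begin{prop}\label{prop:polygonal}
A regular pair with no finite orbit is polygonal. More precisely, each gap has endpoints $\gamma^\pm$ for a peripheral element $\gamma$, and each peripheral $\gamma$ with $\gamma^+\neq\gamma^-$ gives such a gap. If $\ip{\gamma^+}{\gamma^-}=0$, the gap is $[\gamma^-,\gamma^+]$. Otherwise it is $[\gamma^-,m]\cup[m,\gamma^+]$, where $m$ is an isotropic eigenvector of $\gamma$ in $\{\gamma^+,\gamma^-\}^\perp$.
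\end{prop}
\begin{proof}
Let $\Gamma$ be the image of the representation. Write $X$ as the union of a compact surface $X_0$ and small punctured discs. Let $D\subset\Sigma$ be a lift of one of these discs, with stabilizer generated by $\gamma$, and let $J=\overline D\cap\Lambda$. This is an arc with endpoints $\gamma^\pm\in M$. Its interior misses the closure of the orbit of an interior point of the preimage of $X_0$, and so it misses $M$. Thus $J$ is a point or a gap.

Conversely, let $z\in\Lambda\setminus M$. By Lemma \ref{lem:dynamics}(2), $z$ is not in the closure of the preimage of $X_0$. A small half-disc neighborhood of $z$ therefore meets $\Sigma$ inside a single lift $D$. Hence every gap is one of the arcs $J$.

If $\ip{\gamma^+}{\gamma^-}=0$, then $J=[\gamma^-,\gamma^+]$ by Lemma \ref{lem:dynamics}(1). Suppose that $\ip{\gamma^+}{\gamma^-}\neq0$. For fixed $k$, the distance $d_\Sigma(x,\gamma^kx)$ is bounded on $D$ by \eqref{eq:ends}. By Theorem \ref{thm:known}(3), so is $\ip x{\gamma^kx}$. Dividing by $\|x\|^2$ and letting $x$ tend to $z\in J$, we get
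\[
\ip z{\gamma^kz}=0\qquad\text{for all }k.
\]
Now divide by $\|\gamma^k\|$ and let $k\to\infty$. Lemma \ref{lem:dynamics} gives $\ip z{\gamma^+}\ip z{\gamma^-}=0$. So each point of $J$ is joined to $\gamma^+$ or to $\gamma^-$ by a lightlike segment, which lies in $J$ by Lemma \ref{lem:dynamics}(1). Since $J$ is not a single segment, it consists of two. Their common endpoint $m$ is fixed by $\gamma$.
\end{proof}

\subsection{Limits of Hitchin representations}

In this subsection $n=2$. A \emph{Hitchin limit} on $Y$ is a limit of restrictions to $\pi_1Y$ of Hitchin pairs on some closed surface containing $Y$. It has no finite orbit by Lemma \ref{lem:limit}. We use two results of Labourie \cite{labourie-anosov}: nontrivial elements in a Hitchin representation have distinct positive eigenvalues, and any five distinct points of its limit curve are linearly independent. It follows that, in a Hitchin limit, all eigenvalues are positive and
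\begin{equation}\label{eq:convex}
\det(z_1,\dots,z_5)\geq0\quad\text{for all cyclically ordered }z_1,\dots,z_5\in\Lambda,
\end{equation}
for a suitable orientation of $V$.

\begin{lemma}\label{lem:hitchin}
Let $(\rho,\Lambda)$ be a Hitchin limit.
\begin{enumerate}[(1)]
\item We have $a\geq1/2$ for one orientation of $N$.
\item The limit set $M$ spans $V$.
\item Suppose that the pair is regular, and that $\gamma$ is peripheral with $\ip{\gamma^+}{\gamma^-}\neq0$. Then $\gamma$ acts nontrivially on $V_0=\{\gamma^+,\gamma^-\}^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a closed surface, \eqref{eq:structure} gives $6a+2b\geq4$ at a minimum of $a$. Since $a+b\leq1$, this minimum is at least $1/2$. The inequality passes to limits.

(2) We first note that $\Lambda$ spans $V$. Otherwise $\Sigma$ lies in a hyperplane, so $a=b$. By (1) it is then flat, and its four vertices form a finite invariant set.

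The span $W$ of $M$ contains a subspace of signature $(2,1)$, so $W^\perp$ is negative definite. As eigenvalues are positive, $\rho$ acts trivially on $V/W\cong W^\perp$. Suppose that $W\neq V$. Choose a basis $z_1,\dots,z_d\in M$ of $W$ such that $M$ accumulates at $z_1$ from both sides. This is possible because $M$ is perfect. Complete it to a basis of $V$ by points $y_1,\dots,y_{5-d}\in\Lambda$. Replacing $y_1$ by a translate does not change the determinant. There are translates of $y_1$ arbitrarily close to $z_1$ on either side, and the two resulting cyclic orders differ by a transposition. This contradicts \eqref{eq:convex}.

(3) By (2) and Lemma \ref{lem:dynamics}(1), there are $y_1,y_2,y_3\in M$, orthogonal to neither of $\gamma^\pm$, whose projections form a basis of $V_0$. They lie outside the gap of $\gamma$, and $\gamma^ky_i\to\gamma^\pm$ as $k\to\pm\infty$. If $\gamma$ were trivial on $V_0$, then
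\[
\det(\gamma^-,\gamma^{k_1}y_1,\gamma^{k_2}y_2,\gamma^{k_3}y_3,\gamma^+)
\]
would be a nonzero constant. But the three middle points can be put in any order by a choice of the $k_i$, which contradicts \eqref{eq:convex}.
\end{proof}

We orient each peripheral element so that its puncture lies on its left.

\begin{prop}[Residues and holonomy]\label{prop:residue}
Consider a regular Hitchin limit, a puncture with residue $R$, and a corresponding peripheral element $\gamma$. Write $64\pi^4R=(\ell_1+i\ell_2)^4$ with $|\ell_2|\leq\ell_1$. Then $\gamma$ has eigenvalues $1,e^{\pm\ell_1},e^{\pm\ell_2}$. Its gap has two segments if and only if $|\ell_2|<\ell_1$, and in that case $\gamma m=e^{\ell_2}m$.
\end{prop}
\begin{proof}
If $R=0$, the displacement of $\gamma$ tends to zero at the puncture by \eqref{eq:ends}. By Theorem \ref{thm:known}(3), conjugates of $\gamma$ converge to an element of a compact subgroup. Its eigenvalues are positive, so they all equal $1$.

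Suppose that $R\neq0$. Parametrize a lift of the punctured disc by $\zeta=\log z$, and let $F$ be the resulting map to $\Sigma$. By \eqref{eq:ends} and Theorem \ref{thm:known}(3), there are $\eta_j\in G$ such that $\eta_jF(\zeta-j)$ subconverges to a conformal parametrization of a maximal surface by $\C$. On the limit, $q=R\,d\zeta^4$ and $h=e^u|d\zeta|^2$ with $u$ bounded. Since $K\leq0$, the function $u$ is subharmonic, hence constant. The limit is therefore a Barbot surface.

The elements $\eta_j\gamma\eta_j^{-1}$ subconverge to an element acting by $\zeta\mapsto\zeta+2\pi i$. In the coordinate of Example \ref{ex:barbot}, this is the translation by a number $t$ with $t^4=(2\pi)^4R$. After renumbering the vertices cyclically, $\sqrt2\,t=\ell_1+i\ell_2$. Thus the eigenvalues on $v_1,v_2,v_3,v_4$ are $e^{\ell_1},e^{\ell_2},e^{-\ell_1},e^{-\ell_2}$, and the remaining one is $1$.

The operator $\ip{\cdot}{\gamma^-}\gamma^+$ is not nilpotent exactly when the largest eigenvalue of $\gamma$ is simple, that is, when $|\ell_2|<\ell_1$. Assume this. If $\ell_2=0$, the eigenvalue of $m$ is $1$, as claimed. Otherwise the rays $\eta_j\gamma^+$, $\eta_jm$ and $\eta_j\gamma^-$ subconverge to eigenrays in the limiting quadrilateral, with the same eigenvalues and in the same cyclic order. The first is $v_1$ and the last is $v_3$. Since the gap is on the left of $\gamma$, the middle one is $v_2$.
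\end{proof}

The last result of this section is a case of the uniqueness theorem of Li--Mochizuki \cite{li-mochizuki} for complete solutions of Toda equations. The bounds \eqref{eq:ends} allow a direct proof.

\begin{prop}\label{prop:unique}
Two regular Hitchin limits on $Y$ with the same marked quotient $(X,q)$ are conjugate.
\end{prop}
\begin{proof}
In a local coordinate write $h=e^u|dz|^2$, $e^v=ae^u$ and $w=be^u$. Equations \eqref{eq:structure} become
\[
\Delta_0u=2e^u-2e^v-2w,\qquad\Delta_0v=4e^v-2e^u,\qquad w=\tfrac14|q/dz^4|^2e^{-2u-v},
\]
where $\Delta_0$ is the flat Laplacian. Mark the second solution by primes. Then $\xi_0=u'-u$, $\xi_1=v'-v$ and $\xi_2=-2\xi_0-\xi_1$ are functions on $X$, and $w'=e^{\xi_2}w$. They are bounded by \eqref{eq:ends} and Lemma \ref{lem:hitchin}(1). A direct computation gives
\[
\tfrac12\Delta_0(\xi_1^2+\xi_2^2)\geq4\xi_0(e^{u'}-e^u)+4\xi_1(e^{v'}-e^v)+4\xi_2(w'-w)\geq0.
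\]
A bounded subharmonic function on a Riemann surface of finite type is constant. Hence $u=u'$ and $v=v'$.

The nowhere vanishing holomorphic section $\alpha$ identifies one isotropic summand of $N\otimes\C$ with $K_X^{-2}$. Its metric, and hence its connection, is determined by $h$ and $a$, and $\beta$ is determined by $q$. The two surfaces therefore have the same metric, normal bundle and second fundamental form. By the fundamental theorem of submanifolds, they differ by an element of $G$, which conjugates the two representations.
\end{proof}

\section{Properness and the augmented moduli space}

We now prove the results of the introduction. The argument rests on two compactness statements, one that starts from differentials and one that starts from representations.

\subsection{Two compactness statements}

\begin{prop}\label{prop:from-q}
Let $p_k$ be stable tuples whose marked quotients $(X_k,q_k)$ converge to $(X,q)$. Then a subsequence of $p_k$ converges to a stable tuple with marked quotient $(X,q)$.
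\end{prop}
\begin{proof}
Fix a piece $Y$ of $X$. Let $(\rho_k,\Lambda_k)$ be the pair of $p_k$ on the piece containing $Y$, and let $\Sigma_k$ be its maximal surface. Choose uniformizations $F_k:\D\to\Sigma_k$ such that the Fuchsian representations $j_k$ converge on $\pi_1Y$ to a representation $j$ uniformizing $X_Y$. After conjugating and passing to a subsequence, $(\Sigma_k,F_k(0))$ converges to a pointed maximal surface $(\Sigma,x)$.

The differentials $F_k^*q_k$ converge locally uniformly. By Lemma \ref{lem:upper}, the maps $F_k$ are locally uniformly Lipschitz, so they subconverge to a holomorphic map $F:\D\to\Sigma$. By \eqref{eq:lower} we have $F^*h\geq h_{\hyp}$. Thus $F$ is a local isometry from the complete metric $F^*h$, hence a covering, hence a biholomorphism.

For $\gamma\in\pi_1Y$, the element $\rho_k(\gamma)$ sends $(\Sigma_k,F_k(0))$ to $(\Sigma_k,F_k(j_k(\gamma)0))$, and both sequences converge. By Theorem \ref{thm:known}(3), $\rho_k$ subconverges on $\pi_1Y$, and $F$ intertwines $j$ with the limit. The limiting pair is regular, with quotient $(X_Y,q)$.
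\end{proof}

Note that no conjugation is needed in this proof if $(\Sigma_k,F_k(0))$ already converges.

\begin{prop}\label{prop:from-rho}
Let $(\rho_k,\Lambda_k)\in\Max(S)$, and let $c$ be a multicurve. Suppose that for each piece $Y$ of $c$, some conjugates of $\rho_k$ converge on $\pi_1Y$. After passing to a subsequence and applying Dehn twists about $c$, the marked quotients $(X_k,q_k)$ converge, and $(\rho_k,\Lambda_k)$ converges to a stable tuple with multicurve $c'\subset c$ whose quotient is their limit. If $Y'$ is the piece of $c'$ containing $Y$, then the convergence on $\pi_1Y'$ holds with the conjugation given for $Y$.
\end{prop}
\begin{proof}
Fix $Y$ and the corresponding conjugation, and let $\rho$ be the limit on $\pi_1Y$. By Lemma \ref{lem:limit} and Theorem \ref{thm:known}(2), we may assume that $\Sigma_k\to\Sigma$. Choose points $x_k\to x\in\Sigma$ and uniformizations $F_k:\D\to\Sigma_k$ with $F_k(0)=x_k$.

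For each $\gamma\in\pi_1Y$, the distance in $\Sigma_k$ from $x_k$ to $\rho_k(\gamma)x_k$ is bounded. By \eqref{eq:lower}, the Fuchsian representations $j_k$ subconverge on $\pi_1Y$. The limit $j$ is discrete and faithful by Chuckrow's theorem. The maps $F_k^{-1}$ are $1$-Lipschitz, so they subconverge to a holomorphic map $\Sigma\to\D$ that intertwines $\rho$ with $j$. It is nonconstant because $j$ has no fixed point, and so it is injective by Hurwitz's theorem. Therefore $F_k$ converges near $0$, and
\begin{equation}\label{eq:bounded}
F_k^*q_k\text{ is uniformly bounded on a neighborhood of }0.
\end{equation}

Do this for every $Y$. Every closed curve that does not cross $c$ then has bounded hyperbolic length on $X_k$. Extend $c$ to a pants decomposition. Each added curve is crossed by a curve of bounded length, so its length is bounded below and its twist is bounded. We make the twists about $c$ bounded by applying Dehn twists, which do not change the representations of the groups $\pi_1Y$. A subsequence of $X_k$ then converges to a marked stable curve whose nodes $c'$ are contained in $c$.

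Let $Y'\supset Y$ be a piece of $c'$. Conjugates of $j_k$ converge on $\pi_1Y'$. The conjugating elements are bounded, because $j_k$ itself converges on the nonelementary group $\pi_1Y$. So we may assume that $j_k$ converges on $\pi_1Y'$. By \eqref{eq:bounded} and Lemma \ref{lem:norm}, the differentials $q_k$ subconverge. We conclude by Proposition \ref{prop:from-q} and the remark after it.
\end{proof}

\subsection{Extension of the map \texorpdfstring{$H$}{H}}

\begin{thm}\label{thm:proper}
Every tuple in $\aMax(S)$ is stable, and the resulting map
\[
H:\aMax(S)/\Mod(S)\to\overline Q_g
\]
is continuous. A sequence whose image converges has a convergent subsequence. The same holds for $\aHit(S)$.
\end{thm}
\begin{proof}
Let $p\in\aMax(S)$ have multicurve $c$, and let $p_k\in\Max(S)$ converge to $p$. Proposition \ref{prop:from-rho} gives a stable tuple $p'$ that restricts to $p$, with multicurve $c'\subset c$, such that $H(p_k)\to H(p')$ along a subsequence.

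We claim that $c'=c$. Suppose that a curve of $c$ lies in the interior of a piece $Y'$ of $c'$, and let $(\rho,\Lambda)$ be the pair on $Y'$. A lift of this curve cuts $\Sigma\cup\Lambda$ into two parts. Let $\Gamma_1$ and $\Gamma_2$ be the stabilizers of the two lifted pieces of $c$ adjacent to it. By Lemma \ref{lem:limit}, neither has a finite orbit on $\Lambda$. Their limit sets $M_1$ and $M_2$ lie in different parts, so they share at most two points.

The set $M_2\setminus M_1$ is therefore uncountable. Since $p$ is polygonal, it is contained in countably many lightlike segments. Some point of $M_2$ is then interior to a lightlike segment, which contradicts Lemma \ref{lem:dynamics}(1). This proves the claim.

Thus $p=p'$ is stable. The argument applies to every subsequence of $p_k$, so $H(p_k)\to H(p)$. Since $\Max(S)$ is dense, the source is first countable and $\overline Q_g$ is metrizable, a diagonal argument shows that $H$ is continuous.

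Finally, let $p_k\in\aMax(S)$ and suppose that $H(p_k)$ converges. After applying mapping classes and passing to a subsequence, the marked quotients converge. By Proposition \ref{prop:from-q}, the $p_k$ subconverge to a stable tuple $p$. This tuple lies in the closure of $\Max(S)$, so its pairs have no finite orbit by Lemma \ref{lem:limit}. They are polygonal by Proposition \ref{prop:polygonal}. Hence $p\in\aMax(S)$. If the $p_k$ lie in the closure of $\Hit(S)$, then so does $p$.
\end{proof}

\begin{thm}\label{thm:homeo}
The map $H:\aHit(S)/\Mod(S)\to\overline Q_g$ is a homeomorphism.
\end{thm}
\begin{proof}
The image is closed by Theorem \ref{thm:proper}, and it contains the dense subset $Q_g$ by Labourie's theorem. So $H$ is surjective. If two tuples have the same image, then after applying a mapping class they have the same marked quotient. They are then equal by Proposition \ref{prop:unique}. The inverse is continuous by the compactness assertion in Theorem \ref{thm:proper}.
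\end{proof}

In particular, $\aHit(S)/\Mod(S)$ underlies a complex orbifold of dimension $10g-10$, and it retracts onto the coarse space of $\overline{\mathcal M}_g$.

\subsection{The points of the boundary}

Let $Y$ be a punctured surface with $\chi(Y)<0$. We use two facts from \cite[\S7]{fg} and \cite[\S9]{lm}. A Hitchin representation of a closed surface restricts on a piece $Y$ to a Hitchin representation with loxodromic boundary holonomy. Conversely, such a representation of $\pi_1Y$ extends to a Hitchin representation of the double of $Y$, whose restriction to the mirror copy is conjugate in $O(2,3)$ to the given one.

\begin{thm}\label{thm:boundary}
Taking the quotient, respectively the representation and the residues, identifies the set of conjugacy classes of regular Hitchin limits on $Y$ with each of the following:
\begin{enumerate}[(1)]
\item the set of marked Riemann surfaces of type $Y$ with a quartic differential having poles of order at most $4$;
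\item the set of conjugacy classes $\rho\in\overline{\Hit}(Y)$ with a choice, at each puncture, of a residue for the peripheral holonomy.
\end{enumerate}
Consequently, the points of $\aHit(S)$ are described as in Theorem \ref{intro2}(2).
\end{thm}
\begin{proof}
The map to (1) is injective by Proposition \ref{prop:unique}. Given $(X,q)$, glue two copies of it along all the punctures to get a regular differential on a stable curve. Theorem \ref{thm:homeo} then shows that the map to (1) is surjective. The map to (2) is well defined by Proposition \ref{prop:residue}.

\medskip
\noindent\emph{The map to (2) is injective.} Let $(\rho,\Lambda)$ and $(\rho,\Lambda')$ be regular Hitchin limits with the same residues. By Lemma \ref{lem:dynamics}(2) and minimality, the lines spanned by the limit set are exactly the images of the limits $P$, so they depend only on $\rho$. The rays in these lines are determined up to a global sign by the inequalities $\ip z{z'}\leq0$, because any two points of the limit set are non-orthogonal to a common third point. Replacing $\Lambda'$ by $-\Lambda'$ if necessary, we may assume that the two loops have the same limit set $M$. Their gaps then lie over the same arcs of $S^1$.

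A gap with orthogonal endpoints is the same segment in both loops. Consider a gap with non-orthogonal endpoints $\gamma^\pm$. By Propositions \ref{prop:polygonal} and \ref{prop:residue}, in either loop its corner is an isotropic eigenvector of $\gamma$ in $V_0$ with eigenvalue $e^{\ell_2}$. If $\ell_2\neq0$, this determines the line of the corner. If $\ell_2=0$, then $\gamma$ acts on $V_0\cong\R^{1,2}$ as a nontrivial unipotent element by Lemma \ref{lem:hitchin}(3), and so it has a single eigenline. The sign of the corner $m$ is determined by the condition $\ip mz\leq0$ for $z\in M$. Thus $\Lambda=\Lambda'$.

\medskip
\noindent\emph{The map to (2) is surjective.} Let $\rho\in\overline{\Hit}(Y)$ be a limit of Hitchin representations $\rho_k$ with loxodromic boundary holonomy, and fix the residues. Extend $\rho_k$ to the double of $Y$, and let $c$ be the multicurve along which the two halves are glued. After passing to a subsequence, conjugates of $\rho_k$ converge on each half.

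For each curve of $c$, choose a corresponding peripheral element $\gamma\in\pi_1Y$, and let $\Gamma_\gamma$ be the group of the adjacent lifted piece. Write the chosen residue as in Proposition \ref{prop:residue}. Let $m_k$ span one of the two eigenlines of $\rho_k(\gamma)$ whose eigenvalue is neither extreme nor equal to $1$. If the residue is not real, choose the one whose eigenvalue tends to $e^{\ell_2}$. Let $B_s\in\SO_0(2,3)$ act by $e^s$ on $m_k$, by $e^{-s}$ on the opposite eigenline, and trivially on the other three. It commutes with $\rho_k(\gamma)$, so we can deform the gluing along the curve by $B_s$. This deformation stays in the Hitchin component, conjugates $\rho_k|_{\Gamma_\gamma}$ by $B_s$, and preserves the conjugacy class on each half.

By Lemma \ref{lem:hitchin}(2), the limit set of $\rho_k(\Gamma_\gamma)$ spans $V$. By Lemma \ref{lem:dynamics}(2), the linear span of this group is then all of $\operatorname{End}(V)$. The orbit map of $\rho_k|_{\Gamma_\gamma}$ under conjugation is therefore proper. As $s\to\infty$, the elements $B_s\rho_k(\gamma)^j$ leave every compact set, uniformly in $j\in\mathbb Z$. Also, the limit set contains a point $y$ with nonzero component along $m_k$, and the line of $B_sy$ tends to that of $m_k$. We can thus choose $s=s_k$ so large that:
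\begin{enumerate}[(a)]
\item the deformed representations diverge on $\Gamma_\gamma$, even after arbitrary Dehn twists about $c$;
\item the deformed loop contains a point within distance $1/k$ of $\pm m_k$.
\end{enumerate}

Now apply Proposition \ref{prop:from-rho}. By (a), we have $c'=c$, so we obtain a regular Hitchin limit $(\rho,\Lambda)$ on $Y$. At a puncture where $\rho(\gamma)$ is not loxodromic there is only one possible residue. Where it is loxodromic, (b) shows that $\Lambda$ contains an eigenvector $m$ with eigenvalue $e^{\ell_2}$. This vector is orthogonal to $\gamma^\pm$, so $[\gamma^-,m]\cup[m,\gamma^+]$ lies in $\Lambda$. By Lemma \ref{lem:dynamics}(1), this arc is the gap of $\gamma$. Proposition \ref{prop:residue} shows that the residue is the chosen one.

\medskip
It remains to describe $\aHit(S)$. A point of $\aHit(S)$ is a stable tuple of Hitchin limits, so it gives data as in Theorem \ref{intro2}(2), and by (2) it is determined by these data. Conversely, such data give a regular Hitchin limit on each piece, and the quotients glue to a regular differential on a marked stable curve. By Theorem \ref{thm:homeo}, this is the marked quotient of a point of $\aHit(S)$. By (1), that point has the given pairs.
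\end{proof}

\end{document}
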